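\documentclass[12pt]{amsproc}

\usepackage{amsmath, amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\UT}{\mathrm{UT}}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{corollary}[theorem]{\sc Corollary}

\begin{document}

\title[Engel word-values]{Profinite groups in which word-values are Engel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Wilson and Zelmanov says that profinite Engel groups are locally nilpotent. Shumyatsky proved that if all commutators of a finitely generated profinite group $G$ are Engel, then $G'$ is locally nilpotent. We show that this fails without finite generation. More generally, for every nontrivial commutator word $w$ there is a soluble pro-$p$ group $G$ in which all $w$-values are $n$-Engel for a fixed $n$, while $w(G)$ contains $\Z\wr\Z$. No such group exists for a non-commutator word. If $w$ lies in the second derived subgroup of the free group, then $w(G)$ need not be locally nilpotent even when $G$ is finitely generated.
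\medskip

{\noindent {\it Keywords:} group words, profinite groups, Engel elements, positive laws
\medskip

}
\end{abstract}

\maketitle

\section{Introduction}

An element $x$ of a group $G$ is called Engel if for each $g\in G$ there is $n$ such that $[g,{}_nx]=1$, where $[g,{}_nx]=[g,x,\dots,x]$ with $x$ repeated $n$ times. It is called $n$-Engel if the same $n$ works for all $g$. Wilson and Zelmanov proved that a profinite group consisting of Engel elements is locally nilpotent \cite{WZ}.

Here we study profinite groups in which the Engel condition is imposed only on the values of a word. Let $F$ be the free group on $x_1,\dots,x_r$ and let $w\in F$. We write $w(G)$ for the subgroup generated by the $w$-values of a group $G$. When $G$ is profinite, $w(G)$ is understood to be closed. The word $w$ is a commutator word if $w\in F'$.

For the lower central word $\gamma_k=[x_1,\dots,x_k]$, Shumyatsky showed in 2001 that if $G$ is a finitely generated profinite group whose $\gamma_k$-values are Engel, then $\gamma_k(G)$ is locally nilpotent \cite{Sh01}. Bastos and Shumyatsky later assumed only that each $\gamma_k$-value has an Engel $p$-power, for a fixed prime $p$, and proved that $\gamma_k(G)$ is then locally virtually nilpotent \cite{BS}. It was left open whether finite generation is needed in these theorems. The basic case is the following question. If all commutators of a profinite group $G$ are Engel, must $G'$ be locally nilpotent? Some evidence for a positive answer comes from abstract groups: if $w$ is a multilinear commutator word whose values in a residually finite group are $n$-Engel, then these values generate a locally nilpotent abstract subgroup (see \cite{STT}).

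We prove that the answer is negative, and that it is negative for every nontrivial commutator word.

\begin{theorem}\label{main}
Let $w$ be a nontrivial commutator word in $r$ variables and $p$ a prime. There is an abelian-by-nilpotent pro-$p$ group $G$ in which all $w$-values are $(r+2)$-Engel and $w(G)$ contains a subgroup isomorphic to $\Z\wr\Z$. In particular, $w(G)$ is not locally virtually nilpotent.
\end{theorem}

For words in $F''$ finite generation does not help.

\begin{theorem}\label{fg}
Let $w\in F''$ be a nontrivial word of length $L$ in $r$ variables and $p$ a prime. There is an $(r+1)$-generator soluble pro-$p$ group $G$ in which all $w$-values are $(L+3)$-Engel and $w(G)$ is not locally virtually nilpotent.
\end{theorem}

The groups that we construct are also relevant to a question on positive laws. A positive law is an identity $\alpha=\beta$, where $\alpha$ and $\beta$ are distinct elements of a free semigroup. Fern\'andez-Alcober and Shumyatsky asked when a positive law on the $w$-values of a group forces a positive law on the verbal subgroup \cite{FS}. They obtained affirmative results for finitely generated residually-$p$ groups, under restrictions on $w$ and $p$. The next corollary determines the words which have this property in all residually finite groups, and likewise the words which have the Engel property discussed above for every fixed $n$.

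\begin{corollary}\label{dichotomy}
For a nontrivial word $w$ the following are equivalent.
\begin{itemize}
\item[(a)] $w$ is not a commutator word.
\item[(b)] For each $n$ there is $n'$ such that $w(G)$ is $n'$-Engel whenever $G$ is a finite group whose $w$-values are $n$-Engel.
\item[(c)] For each $n$, the subgroup $w(G)$ is locally nilpotent whenever $G$ is a profinite group whose $w$-values are $n$-Engel.
\item[(d)] The abstract subgroup $w(G)$ satisfies a positive law whenever $G$ is a residually finite group whose $w$-values satisfy a positive law.
\end{itemize}
\end{corollary}

A multilinear commutator word is a word built from distinct variables by repeated commutation. Such a word is called simple if it has no subcommutator $[u,v]$ in which both $u$ and $v$ involve at least two variables. Theorem \ref{fg} shows that Shumyatsky's theorem does not extend beyond the simple words.

\begin{corollary}\label{multilinear}
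Let $w$ be a multilinear commutator word. Then $w(G)$ is locally nilpotent in every finitely generated profinite group $G$ with Engel $w$-values if and only if $w$ is simple.
\end{corollary}

Let us indicate how the proofs go. In a nilpotent group of suitable class a $w$-value is central and is described by a tensor, which is a sum of $r$ tensors each having a vector as its first factor. A product of many $w$-values need not have such a description. We detect this difference by means of the Grassmann algebra, using a property familiar from the theory of polynomial identities: a sum of $r$ products of two elements of degree one has zero $(r+1)$th power, although sums of such products can have arbitrarily large nilpotency index.

In Section \ref{sec:nilp} this gives a sequence of torsion-free nilpotent groups whose $w$-values are uniformly Engel and whose verbal subgroups are not. The closest earlier construction that we know is that of Acciarri and Fern\'andez-Alcober \cite{AF}. They found metabelian groups which satisfy no positive law but have a normal commutator-closed generating set satisfying one. Their generating sets are specially chosen, whereas we have to control all values of a prescribed word.

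Non-commutator words are treated in Section \ref{sec:noncomm}, with the help of a theorem of Burns and Medvedev \cite{BM}. The results stated above are proved in Section \ref{sec:final}. To obtain finitely generated examples we use wreath products in the manner of B.\,H. Neumann and H. Neumann \cite{NN}, together with a Baire category argument like that of \cite{WZ}. The lemmas needed for this are collected in the next section. Our conventions are $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$.

\section{Auxiliary lemmas}

We identify $\Z\wr\Z$ with $\Z[T^{\pm1}]\rtimes\langle T\rangle$. For $s\ge1$ put
$$W_s=\big(\Z[T^{\pm1}]/(T-1)^s\big)\rtimes\langle T\rangle .$$

\begin{lemma}\label{W}
The groups $W_s$ have the following properties.
\begin{itemize}
\item[(i)] $\Z\wr\Z$ embeds in the Cartesian product $\prod_{s\ge1}W_s$.
\item[(ii)] No positive law holds in all the groups $W_s$.
\item[(iii)] If $c,e\ge1$ and $s>c$, then $[x^e,{}_cy^e]=1$ is not a law in $W_s$.
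\end{itemize}
\end{lemma}

\begin{proof}
Part (i) holds because the ideals $(T-1)^s$ have zero intersection.

Let $a$ be the element $1$ of the base group of $\Z\wr\Z$, and let $b=T$. For $\epsilon_i\in\{0,1\}$ we have
$$(a^{\epsilon_1}b)\cdots(a^{\epsilon_m}b)=\Big(\sum_{i=1}^m\epsilon_iT^{1-i}\Big)\,b^m,$$
so $b$ and $ab$ generate a free semigroup of rank two. This semigroup contains free semigroups of every finite rank. Hence $\Z\wr\Z$ satisfies no positive law, and (ii) follows from (i).

Finally, $[a^e,{}_cb^e]=e(T^e-1)^c$, which is not divisible by $(T-1)^s$ when $s>c$.
\end{proof}

As usual, $\UT_N$ denotes the group of unitriangular $N\times N$ matrices.

\begin{lemma}\label{baire}
Let $K$ be a locally virtually nilpotent profinite group. There are positive integers $c,e$ such that, for every $N$ and every homomorphism $\pi\colon K\to\UT_N(\Z_p)$, the group $\pi(K)$ satisfies the law $[x^e,{}_cy^e]=1$.
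\end{lemma}

\begin{proof}
The closed sets $\{(x,y)\in K\times K\mid [x^e,{}_cy^e]=1\}$, with $c,e\ge1$, cover $K\times K$. By Baire's theorem one of them has an interior point. Thus there are $c,e$, elements $g,h\in K$ and an open normal subgroup $D$ such that the word $v=[x^e,{}_cy^e]$ is trivial on $gD\times hD$.

Let $x,y\in K$. For integers $i,j$ consider the matrix
$$A(i,j)=v\big(\pi(g)\,\pi(g^{-1}x)^i,\ \pi(h)\,\pi(h^{-1}y)^j\big).$$
All the matrices involved are unitriangular, so the entries of $A(i,j)$ are polynomials in $i,j$ over $\Q_p$. We have $A(i,j)=1$ whenever $i$ and $j$ are divisible by $|K:D|$. Therefore $A(i,j)=1$ for all $i,j$. In particular $v(\pi(x),\pi(y))=A(1,1)=1$.
\end{proof}

Next we recall how a word is evaluated in a wreath product. Let $w=x_{j_1}^{\epsilon_1}\cdots x_{j_L}^{\epsilon_L}$, with $\epsilon_l=\pm1$, be a reduced word in $F'$. Let $h_l\in\Z^r$ be the vector of exponent sums of the first $l-1$ letters of $w$ if $\epsilon_l=1$, and of the first $l$ letters if $\epsilon_l=-1$. Take new variables $y_{j,h}$, where $1\le j\le r$ and $h\in\Z^r$, and put
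$$\widetilde w=y_{j_1,h_1}^{\epsilon_1}\cdots y_{j_L,h_L}^{\epsilon_L}.$$
This is the sequence of edges of the closed path traced by $w$ in the Cayley graph of $\Z^r$.

If $H$ is a group and $A$ a finite abelian group, we write $H\wr A=H^A\rtimes A$, where $(afa^{-1})(x)=f(xa)$ for $f\in H^A$ and $a,x\in A$. For $a_1,\dots,a_r\in A$ and $h=(n_1,\dots,n_r)$ we abbreviate $a_1^{n_1}\cdots a_r^{n_r}$ to $a^h$.

\begin{lemma}\label{wreath}
Let $1\ne w\in F''$. Then $\widetilde w$ is a nontrivial commutator word in at most $L$ variables. If $f_j\in H^A$ and $a_j\in A$, then $w(f_1a_1,\dots,f_ra_r)$ belongs to $H^A$, and its value at $x\in A$ is obtained from $\widetilde w$ by the substitution $y_{j,h}\mapsto f_j(xa^h)$.
\end{lemma}

\begin{proof}
A cancellation between adjacent letters of $\widetilde w$ would give one in $w$. So $\widetilde w$ is reduced, and hence nontrivial. The map $u\mapsto\widetilde u$ is a homomorphism from $F'$ to the free group on the $y_{j,h}$, and so it sends $F''$ into the derived subgroup. Moving all the elements $a_j$ to the right, we obtain
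$$w(f_1a_1,\dots,f_ra_r)=\prod_{l=1}^L\big(a^{h_l}f_{j_l}a^{-h_l}\big)^{\epsilon_l},$$
which is the last assertion.
\end{proof}

\section{Nilpotent groups in which $w$-values are Engel}\label{sec:nilp}

In this section $w=w(x_1,\dots,x_r)$ is a fixed nontrivial commutator word, and $k\ge2$ is the integer for which $w\in\gamma_k(F)\setminus\gamma_{k+1}(F)$.

Consider formal power series over $\Q$ in noncommuting variables $X_1,\dots,X_r$. By the Baker--Campbell--Hausdorff formula and the theorem of Magnus and Witt \cite[Chapter 5]{MKS}, we have
\begin{equation}\label{leading}
\log w(e^{X_1},\dots,e^{X_r})=\ell(X_1,\dots,X_r)+\cdots,
\end{equation}
where $\ell$ is a nonzero homogeneous Lie polynomial of degree $k$ and the dots stand for Lie polynomials of higher degree. Viewing $\ell$ as an associative polynomial, write
\begin{equation}\label{slices}
\ell=X_1\ell_1+\dots+X_r\ell_r ,
\end{equation}
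where each $\ell_j$ is homogeneous of degree $k-1$. We also fix a monomial $X_{j_1}\cdots X_{j_k}$ that occurs in $\ell$, and denote its coefficient by $\kappa\ne0$.

\begin{lemma}\label{ring}
For every $s\ge1$ there are a finite-dimensional $\Q$-algebra $R$, a nilpotent ideal $I$ of codimension one in $R$, and a finitely generated subgroup $U\le1+I$ of nilpotency class at most $k$, such that:
\begin{itemize}
\item[(i)] every $w$-value $c$ of $U$ is central in $R$ and satisfies $(c-1)^{r+1}=0$;
\item[(ii)] there is $b\in w(U)$ with $(b-1)^s\ne0$ and $(b-1)^{s+1}=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $V$ be the $\Q$-vector space with basis $v_{ij}$, where $1\le i\le s$ and $1\le j\le r$. Let
$$\mathcal L=\mathcal L_1\oplus\dots\oplus\mathcal L_k$$
be the free nilpotent Lie algebra of class $k$ on $\mathcal L_1=V$. We regard $\mathcal L_k$ as a subspace of $V^{\otimes k}$ in the usual way.

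Let $\Lambda$ be the Grassmann algebra over $\Q$ on generators $\xi_1,\dots,\xi_s$, $\eta_1,\dots,\eta_s$. Denote its homogeneous components by $\Lambda^m$. Define linear maps $\xi\colon V\to\Lambda^1$ and $\eta\colon V^{\otimes(k-1)}\to\Lambda^1$ by
$$\xi(v_{ij_1})=\xi_i,\qquad \eta(v_{ij_2}\otimes\dots\otimes v_{ij_k})=\eta_i\qquad(1\le i\le s),$$
with all the other basis vectors and basis tensors sent to $0$. The formula $\theta(v\otimes y)=\xi(v)\eta(y)$, for $v\in V$ and $y\in V^{\otimes(k-1)}$, defines a linear map $\theta\colon V^{\otimes k}\to\Lambda^2$. The even part of $\Lambda$ is commutative. Hence the restriction of $\theta$ to $\mathcal L_k$ extends to a homomorphism from the symmetric algebra $S=S(\mathcal L_k)$ to $\Lambda$. Its kernel $J$ is a graded ideal of $S$.

We need two computations. First, let $u_1,\dots,u_r\in V$. By (\ref{slices}),
$$\theta\big(\ell(u_1,\dots,u_r)\big)=\sum_{j=1}^r\xi(u_j)\,\eta\big(\ell_j(u_1,\dots,u_r)\big).$$
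The $r$ summands commute and each has square zero. Therefore
\begin{equation}\label{nil}
\ell(u_1,\dots,u_r)^{r+1}\in J\qquad\text{for all }u_1,\dots,u_r\in V.
\end{equation}
Second, put $z_i=\ell(v_{i1},\dots,v_{ir})$ and $z=z_1+\dots+z_s$. Then $\theta(z_i)=\kappa\,\xi_i\eta_i$, and so
$$\theta(z)^s=s!\,\kappa^s\,\xi_1\eta_1\cdots\xi_s\eta_s\ne0,\qquad \theta(z)^{s+1}=0 .$$
Thus $z^s\notin J$ and $z^{s+1}\in J$.

Let $\mathcal A$ be the universal enveloping algebra of $\mathcal L$, graded so that $V$ has degree one. It contains $S$ as a central subalgebra. By the Poincar\'e--Birkhoff--Witt theorem, $\mathcal A$ is a free $S$-module with a basis containing $1$. Hence $J\mathcal A\cap S=J$. Put
$$R=\mathcal A/(J\mathcal A+\mathcal A_{>ks}),$$
where $\mathcal A_{>ks}$ is the sum of the homogeneous components of degree greater than $ks$. Let $I$ be the part of $R$ of positive degree. Then $R$ is finite-dimensional and $I$ is a nilpotent ideal of codimension one. We use the same symbols for elements of $\mathcal A$ and their images in $R$. The ideal $J\mathcal A$ is graded and $z^s$ has degree $ks$, so in $R$ we have $z^s\ne0$ and $z^{s+1}=0$.

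The exponentials in $R$ of the elements of $\mathcal L$ form a nilpotent group of class at most $k$. Let $U$ be its subgroup generated by the elements $\exp v_{ij}$. Take $g_1,\dots,g_r\in U$. Each $g_j$ is the exponential of an element of $\mathcal L$; let $u_j\in V$ be the component of degree one of this element. Since $\mathcal L$ has class $k$, formula (\ref{leading}) gives
$$w(g_1,\dots,g_r)=\exp\ell(u_1,\dots,u_r).$$
This element is central in $R$, and (i) follows from (\ref{nil}).

In particular each $\exp z_i$ is a $w$-value of $U$. Hence $b=\exp z$ belongs to $w(U)$. As $b-1$ is the product of $z$ and a central unit, (ii) holds.
\end{proof}

\begin{proposition}\label{H}
For every $s\ge1$ there are an integer $N$ and a finitely generated group $H_s\le\UT_N(\Z)$ such that:
\begin{itemize}
\item[(i)] $\gamma_{k+1}(H_s)$ is abelian;
\item[(ii)] every $w$-value of $H_s$ is $(r+2)$-Engel;
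\item[(iii)] any two $w$-values of $H_s$ generate a nilpotent subgroup of class at most $2r+2$;
\item[(iv)] $w(H_s)$ has a subgroup isomorphic to $W_s$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $R$, $I$, $U$ and $b$ be as in Lemma \ref{ring}, and let $M$ be the additive subgroup of $R$ generated by $U$. Then $M$ is a subring. It is additively generated by $1$ and the products of elements $u^{\pm1}-1$, where $u$ runs over a finite generating set of $U$. Since $I$ is nilpotent, only finitely many of these products are nonzero. So $M$ is free abelian of finite rank. The group $U$ acts faithfully on $M$ by right multiplication, and we set
$$H_s=M\rtimes U .$$
In this group $[m,u]=m(u-1)$ for $m\in M$ and $u\in U$.

The affine action of $H_s$ on $M$ gives a faithful linear action on $M\oplus\Z$. The series
$$M\oplus\Z\ \ge\ M\ \ge\ M\cap I\ \ge\ M\cap I^2\ \ge\ \cdots$$
reaches $0$, its factors are torsion-free, and $H_s$ acts trivially on each of them. Hence $H_s$ embeds in $\UT_N(\Z)$, where $N$ is the rank of $M\oplus\Z$. Part (i) holds because $\gamma_{k+1}(H_s)\le M$.

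Let $h$ be a $w$-value of $H_s$. Its image $c$ in $U$ is a $w$-value of $U$. Since $c$ is central, $[g,h]\in M$ for every $g\in H_s$. It follows that
$$[g,{}_{r+2}h]=[g,h](c-1)^{r+1}=0$$
in $M$. This proves (ii).

Let $K$ be generated by two $w$-values whose images in $U$ are $c_1$ and $c_2$, and let $\mathfrak a$ be the ideal of $M$ generated by $c_1-1$ and $c_2-1$. These two elements are central and have zero $(r+1)$th powers, so $\mathfrak a^{2r+1}=0$. We have $K'\le M$, and by induction $\gamma_{2+j}(K)\le\mathfrak a^j$ for all $j\ge1$. Thus $\gamma_{2r+3}(K)=1$, which proves (iii).

Finally, $b\in w(H_s)$ and $w(H_s)$ is normal. So $w(H_s)$ contains the commutator of the identity element of the ring $M$ with $b$, namely $a=b-1\in M$. The minimal polynomial of $b$ over $\Q$ is $(T-1)^{s+1}$. Therefore $b$ has infinite order, and the annihilator of $a$ in $\Z[T^{\pm1}]$, with $T$ acting as $b$, is the ideal generated by $(T-1)^s$. Hence $\langle a,b\rangle\cong W_s$.
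\end{proof}

\section{Non-commutator words}\label{sec:noncomm}

If $w$ is not a commutator word, then some variable has nonzero exponent sum in $w$. Consequently there is $m\ge1$ such that in every group all $m$th powers are $w$-values. We will use the following theorem of Burns and Medvedev.

\begin{theorem}\cite{BM}\label{BM}
Suppose that every finitely generated metabelian group satisfying a law $v=1$ is virtually nilpotent. Then there are integers $c,e$, depending only on $v$, such that every finite group $G$ satisfying this law has a normal nilpotent subgroup $N$ of class at most $c$ with $G/N$ of exponent dividing $e$.
\end{theorem}

\begin{proposition}\label{noncomm}
Let $w$ be a non-commutator word and $n$ a positive integer. There is $n'$ such that $w(G)$ is $n'$-Engel for every finite group $G$ whose $w$-values are $n$-Engel.
\end{proposition}

\begin{proof}
With $m$ as above, $G$ satisfies the law $[y,{}_nx^m]=1$. Let $K$ be a finitely generated metabelian group satisfying this law. Then $K^m$ has finite index in $K$, and so is finitely generated. By Gruenberg's theorem, the Engel elements of a soluble group lie in its Hirsch--Plotkin radical \cite[Section 12.3]{Rob}. Hence $K^m$ is nilpotent, and Theorem \ref{BM} applies. Let $c$, $e$ and $N$ be as in that theorem, and put $f=e^{n-1}$.

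The subgroup $W=w(G)$ is nilpotent, since by Baer's theorem the Engel elements of a finite group lie in its Fitting subgroup \cite[Section 12.3]{Rob}. Put $N_i=W\cap\gamma_i(N)$, so that $N_{c+1}=1$. Each factor $V=N_i/N_{i+1}$ is abelian and centralized by $N$. We write $V$ additively. Note that $g^e$ acts trivially on $V$ for every $g\in G$.

Let $t$ be a $w$-value. As operators on $V$ we have $t^e=1$ and $(t-1)^n=0$. The first equation gives $e(t-1)=(t-1)^2q(t)$ for some integer polynomial $q$. Iterating, we obtain
$$f(t-1)=(t-1)^nq(t)^{n-1}=0 .$$
Thus every $w$-value centralizes $fV$, and hence so does $W$.

Now let $g\in W$ and $v\in V$. The element $v(g-1)$ has order dividing $f$. Its images under the powers of $g$ therefore generate a $g$-invariant subgroup of order at most $f^e$. Since $W$ is nilpotent, $g-1$ acts nilpotently on this subgroup, and so $v(g-1)^{1+f^e}=0$. Applying this to each of the $c$ factors, we get
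$$[x,{}_{c(1+f^e)}\,g]=1\qquad\text{for all }x\in N_1,\ g\in W .$$

Finally, let $x,g\in W$. The image of $\langle x,g\rangle$ in $G/N$ is a $2$-generator finite nilpotent group of exponent dividing $e$. By the solution of the Restricted Burnside Problem \cite{Z1,Z2}, its class is at most some number $d$ depending only on $e$. Hence $[x,{}_dg]\in N_1$, and we can take $n'=d+c(1+f^e)$.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{fg}}\label{sec:final}

Fix a prime $p$. If $H_s\le\UT_N(\Z)$ is a group given by Proposition \ref{H}, we denote by $\widehat H_s$ its closure in $\UT_N(\Z_p)$. This is a pro-$p$ group which satisfies all the laws of $H_s$. Observe that properties (i) and (ii) in Proposition \ref{H} are expressed by laws that do not depend on $s$.

\begin{proof}[Proof of Theorem \ref{main}]
Let $H_s$ be the groups given by Proposition \ref{H} for the word $w$, and put $G=\prod_{s\ge1}\widehat H_s$. Then $G$ is a pro-$p$ group, $\gamma_{k+1}(G)$ is abelian, and all $w$-values of $G$ are $(r+2)$-Engel.

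The subgroup $w(G)$ contains the direct product of the groups $w(H_s)$. Being closed, it contains their Cartesian product. By Proposition \ref{H}(iv) and Lemma \ref{W}(i), it therefore contains a copy of $\Z\wr\Z$. This is a $2$-generator group which is not virtually nilpotent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fg}]
By Lemma \ref{wreath}, $\widetilde w$ is a nontrivial commutator word in at most $L$ variables. This time let $H_s$ be the groups given by Proposition \ref{H} for the word $\widetilde w$. Thus all $\widetilde w$-values of $\widehat H_s$ are $(L+2)$-Engel.

Fix $s$. Since $H_s$ is finitely generated and nilpotent, $\widetilde w(H_s)$ is generated by finitely many $\widetilde w$-values $c_1,\dots,c_q$. Allowing repetitions, we may assume that $q$ is a power of $p$ and $q>L$. Let
$$A_s=\langle t_0\rangle\times\langle t_1\rangle\times\dots\times\langle t_r\rangle$$
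be a direct product of cyclic groups of order $q$. For $h=(n_1,\dots,n_r)$ write $t^h=t_1^{n_1}\cdots t_r^{n_r}$.

The vectors $h_1,\dots,h_L$ occurring in $\widetilde w$ differ from one another by at most $L$ in each coordinate. Hence distinct pairs $(i,h)$, with $1\le i\le q$ and $h\in\{h_1,\dots,h_L\}$, give distinct elements $t_0^it^h$ of $A_s$. We can therefore choose functions $f_1,\dots,f_r\colon A_s\to H_s$ such that, for each $i$, the substitution $y_{j,h}\mapsto f_j(t_0^it^h)$ turns $\widetilde w$ into $c_i$. In $\widehat H_s\wr A_s$ put
$$g_{0,s}=t_0,\qquad g_{j,s}=f_jt_j\quad(1\le j\le r).$$
By Lemma \ref{wreath}, $w(g_{1,s},\dots,g_{r,s})$ is a function on $A_s$ whose value at $t_0^i$ is $c_i$. Its conjugate by $g_{0,s}^{-i}$ takes the value $c_i$ at $1$.

Now let
$$P=\prod_{s\ge1}\big(\widehat H_s\wr A_s\big),\qquad B=\prod_{s\ge1}\widehat H_s^{\,A_s},$$
and let $G$ be the closed subgroup of $P$ generated by the $r+1$ elements $g_j=(g_{j,s})_{s\ge1}$, where $0\le j\le r$. The group $P$ is a soluble pro-$p$ group, and hence so is $G$.

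By Lemma \ref{wreath}, every $w$-value $u$ of $P$ lies in $B$, and each of its coordinates is a $\widetilde w$-value of the corresponding group $\widehat H_s$. So $u$ is $(L+2)$-Engel in $B$. Since $B$ is normal, $[g,u]\in B$ for all $g\in P$. Hence $u$ is $(L+3)$-Engel in $P$.

As $B$ is closed, we have $w(G)\le B$. Let $\pi_s\colon w(G)\to\widehat H_s$ be the projection onto the coordinate indexed by $1\in A_s$. Our choice of generators ensures that $\pi_s(w(G))$ contains $c_1,\dots,c_q$. It therefore contains $\widetilde w(H_s)$, and so a copy of $W_s$.

Suppose that $w(G)$ is locally virtually nilpotent. By Lemma \ref{baire} there are $c,e$ such that all the groups $\pi_s(w(G))$ satisfy the law $[x^e,{}_cy^e]=1$. For $s>c$ this contradicts Lemma \ref{W}(iii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{dichotomy}]
Proposition \ref{noncomm} says that (a) implies (b). Assume (b), and let $G$ be a profinite group whose $w$-values are $n$-Engel. The image of $w(G)$ in each finite continuous quotient of $G$ is $n'$-Engel. Hence $w(G)$ is $n'$-Engel, and it is locally nilpotent by \cite{WZ}. Thus (b) implies (c). By Theorem \ref{main}, (c) implies (a).

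Assume (a), and choose $m\ge1$ such that all $m$th powers are $w$-values. Suppose that the $w$-values of a group $G$ satisfy a positive law. Replacing each variable in this law by its $m$th power, we obtain a positive law that holds in the whole of $G$. So (a) implies (d).

Finally, let $w$ be a commutator word and let $G$ be the direct product of the groups $H_s$ from Proposition \ref{H}. Then $G$ is residually-$p$ for every prime $p$, and any two $w$-values of $G$ generate a nilpotent subgroup of class at most $2r+2$. By a theorem of Mal'cev (see \cite{NT}), there is a positive law in two variables that holds in all nilpotent groups of class at most $2r+2$. The $w$-values of $G$ satisfy this law. On the other hand, $w(G)$ contains a copy of every $W_s$, so by Lemma \ref{W}(ii) it satisfies no positive law. Hence (d) implies (a).
\end{proof}

\begin{proof}[Proof of Corollary \ref{multilinear}]
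If $w$ is not simple, then it is a nontrivial element of $F''$, and Theorem \ref{fg} provides a counterexample.

Let $w$ be simple, in $k$ variables. In any group the set of values of a word is closed under conjugation, and $[g,u]=[u^g,g^{-1}]$. By induction on $k$ it follows that $w$ has the same set of values as $\gamma_k$. Now the result is the theorem of Shumyatsky \cite{Sh01} if $k\ge2$, and that of Wilson and Zelmanov \cite{WZ} if $k=1$.
\end{proof}

We end with two remarks. For $w=[x_1,x_2]$ the construction can be made slightly more economical. In the proof of Lemma \ref{ring}, let $\xi$ be an isomorphism $V\to\Lambda^1$ and take $\eta=\xi$. Then $\theta([u_1,u_2])=2\,\xi(u_1)\xi(u_2)$ has square zero, while $\theta(z)^s\ne0$ as before. This yields a soluble pro-$p$ group of derived length three in which every commutator is $3$-Engel and whose derived subgroup contains $\Z\wr\Z$.

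Second, Corollary \ref{dichotomy}(c) concerns $w$-values of bounded Engel degree. We have not decided what happens for a non-commutator word when the degrees are unbounded. Nor have we decided the finitely generated case for commutator words outside $F''$ that are not multilinear.

\end{document}
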